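\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\Mor{\mathrm{Mor}}
\def\NF{\mathrm{NF}}

\begin{document}

\title[Density of non-free rational curves]{Density of non-free rational curves on Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann and Tanimoto proved that a smooth complex Fano variety has a dense open subset over which every family of rational curves has the expected dimension. We show that there need not be an open subset over which every rational curve is free. Indeed, the non-free rational curves on a very general Fano complete intersection are Zariski dense, unless it is a projective space, a quadric or an intersection of two quadrics. They are also dense on every smooth quartic double solid. Finally, we exhibit Fano threefolds on which even the obstructed rational curves are dense.
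\end{abstract}

\maketitle

\section{Introduction}

Most of what we know about rational curves on a complex Fano variety $X$ comes from the free curves, those along which $T_X$ is globally generated. Generic smoothness confines the non-free curves to a countable union of proper closed subsets (\cite[II.3.11]{Kol96}). Manin's Conjecture suggests something stronger, since it asks a single exceptional set to account for the pathologies in all degrees. One can hope for a dense open subset $U\subset X$ with any of the following properties, listed in order of increasing strength:
\begin{enumerate}
\item every component of $\Mor(\bP^1,X)$ whose curves meet $U$ has the expected dimension;
\item every rational curve meeting $U$ is unobstructed;
\item every rational curve meeting $U$ is free.
\end{enumerate}

Property (1) is the first assumption in Batyrev's heuristic for Manin's Conjecture. Lehmann and Tanimoto established it in \cite[Theorem 1.1]{LT19}, relying on \cite{HJ17}. They take $U=X\setminus V$, where $V$ is the union of the subvarieties whose Fujita invariant exceeds that of $X$. Their theorem shows that the \emph{general} member of each component meeting $U$ is free.

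This paper concerns the special members. We show that (3) fails for very general Fano complete intersections of all but two multidegrees, and that (2) can fail as well. As far as we know, these are the first smooth Fano varieties in characteristic $0$ on which the non-free rational curves have been shown to be dense.

\subsection{Complete intersections}

Our main result is the following classification.

\begin{theo}\label{theo:main}
Let $X\subset\bP^N$ be a very general Fano complete intersection of multidegree $(d_1,\ldots,d_c)$, where $c\geq1$ and every $d_i\geq 2$. The non-free rational curves are Zariski dense in $X$ if and only if the multidegree is neither $(2)$ nor $(2,2)$.
\end{theo}

Thus the countable union in Koll\'ar's statement cannot be replaced by a finite one. The subvarieties swept out by non-free curves are unbounded, in contrast with those that make up $V$.

\begin{exam}
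The set $V$ is empty for smooth cubic hypersurfaces of dimension $\geq3$ and for smooth quartic hypersurfaces of dimension $\geq5$ (\cite[Section 4]{LT19}). On very general such hypersurfaces, every component of the space of rational curves is generically free, and yet the non-free curves are dense.
\end{exam}

\begin{exam}
The strict transform of a non-free curve under a blow-up is non-free. Applying this to cubic surfaces and to intersections of two quadrics, we find that a very general del Pezzo surface carries infinitely many non-free rational curves precisely when its degree is at most $3$. The curves we construct on cubic surfaces are highly singular: those of degree $e$ have $e-1$ cusps, counted with multiplicity.
\end{exam}

\subsection{Explicit examples and obstructed curves}

In the presence of symmetry, no generality assumption is needed.

\begin{theo}\label{theo:explicit}
The non-free rational curves are Zariski dense in:
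\begin{enumerate}
\item every double cover of $\bP^3$ branched along a smooth quartic surface;
\item every smooth quartic hypersurface $F(x_0,\ldots,x_3)+G(w_1,\ldots,w_r)=0$ with $r\geq1$, for instance the Fermat quartic of any dimension $\geq3$.
\end{enumerate}
\end{theo}

\begin{exam}
Let $X$ be a very general Fano threefold with $\mathrm{Pic}(X)=\bZ H$, $-K_X=2H$ and $H^3\geq2$. The components of $\Mor(\bP^1,X)$ are classified in \cite[Section 7]{LT19}, and the answer has the same form for all values of $H^3$. By contrast, the non-free curves are dense exactly when $H^3\leq3$. The cases $H^3=2,3,4$ are covered by the theorems above. When $H^3=5$ the automorphism group has an open orbit, and every rational curve meeting it is free.
\end{exam}

Our last result addresses property (2).

\begin{theo}\label{theo:obstructed}
Let $X\subset\bP^2\times\bP^2$ be a general divisor of bidegree $(2,2)$. The rational curves $f$ with $H^1(\bP^1,f^*T_X)\neq0$ are Zariski dense in $X$. Consequently, every dense open subset of $X$ meets a curve which is a singular point of $\Mor(\bP^1,X)$.
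\end{theo}

\subsection{Earlier work and method}

Lower bounds for the codimension of the non-free locus in a component of $\Mor(\bP^1,X)$ are proved in \cite{BS23} for hypersurfaces of low degree and in \cite{LRT23} for Fano fibrations. They are related to Peyre's use of freeness in Manin's Conjecture (\cite{Pey17}). Our results are compatible with these bounds, and they do not contradict Geometric Manin's Conjecture. The exception $(2,2)$ in Theorem \ref{theo:main} comes from the symmetric tensors found in \cite{BEHLV}; the link between such tensors and non-free curves appears in \cite{Pal23}.

Two questions remain open. We do not know whether Theorem \ref{theo:main} holds for every smooth $X$. Nor do we settle the question of \cite[Remark 12]{AK03}, which asks for a smooth projective variety over $\overline{\bQ}$ with a non-free curve through every algebraic point; see Remark \ref{rema:AK}.

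All of our curves originate on K3 surfaces. We transport them to a degenerate complete intersection, show that they lie in families of non-free curves of the smallest possible dimension, and conclude that they survive under deformation. This plan, and the degeneration used in Proposition \ref{prop:raise}, are modelled on Clemens's construction of rigid curves on quintic threefolds (\cite{Cle83}). Producing rational curves from the group law of an elliptic K3 surface is an idea used in \cite{Cle83} and \cite{BT00}. For cubics the K3 surface is reached through projective duality, and we need a transversality statement in the spirit of \cite{UU22}.

\section{Preliminaries}

We work over $\bC$, although the definitions make sense over any algebraically closed field of characteristic $0$. Let $X$ be smooth, quasi-projective and equidimensional. A rational curve is a non-constant morphism $f:\bP^1\to X$. It is \emph{non-free} if $H^1(f^*T_X(-1))\neq0$, and \emph{obstructed} if $H^1(f^*T_X)\neq0$. The non-free curves form a closed subset $\NF(X)\subset\Mor(\bP^1,X)$. For a smooth morphism $\mathcal X\to B$ we define $\NF(\mathcal X/B)$ fiberwise. The curves parametrized by an irreducible component of $\NF(X)$ never dominate a component of $X$ (\cite[II.3.10]{Kol96}).

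Every rational curve $f$ on a K3 surface $S$ is obstructed. Indeed, $f^*T_S$ has degree $0$ and contains $T_{\bP^1}$, so it has a quotient line bundle of degree $\leq-2$.

Let $R_e$ denote the space of binary forms of degree $e$. Suppose that $X\subset\bP^N$ is defined by a tuple $F=(F_1,\ldots,F_c)$ of forms of degrees $d_i$. We write $X^\circ$ for the open subset on which the Jacobian matrix $dF$ has rank $c$.

\begin{lemm}\label{lemm:jacobian}
Let $f:\bP^1\to X^\circ$ be a curve of degree $e$, given by $y\in R_e^{N+1}$. Then $H^0(f^*T_X(-1))$ and $H^1(f^*T_X(-1))$ are the kernel and cokernel of
\[
dF(y):R_{e-1}^{N+1}\longrightarrow\bigoplus_iR_{d_ie-1}.
\]
\end{lemm}

\begin{proof}
The kernel of the surjection $dF(y):\cO(e)^{N+1}\to\bigoplus\cO(d_ie)$ is an extension of $f^*T_X$ by $\cO$. Twist by $\cO(-1)$ and take cohomology.
\end{proof}

We also use the following standard fact (see \cite[Lecture VII]{Mir89}).

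\begin{lemm}\label{lemm:translation}
Let $P$ and $P'$ be distinct sections of a relatively minimal complex elliptic surface which meet. Then $P-P'$ has infinite order on the generic fiber, and translation by $P-P'$ extends to an automorphism of the surface.
\end{lemm}

\section{Expected dimension of non-free curves}

\subsection{A lower bound}

The expected dimension of $\NF(X)$ does not depend on the degree.

\begin{prop}\label{prop:dimension}
Let $\mathcal X\to B$ be a smooth quasi-projective morphism of relative dimension $n$ to a smooth variety. Every irreducible component of $\NF(\mathcal X/B)$ parametrizing curves of positive anticanonical degree has dimension at least $n+1+\dim B$.
\end{prop}

\begin{proof}
Let $\delta\geq1$ be the anticanonical degree. Choose an irreducible component $M$ of $\Mor(\bP^1,\mathcal X/B)$ containing the given one. By \cite[II.1.7]{Kol96} we have $\dim M\geq\delta+n+\dim B$.

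Locally on $M$ there is a map of vector bundles $E^0\to E^1$ which computes the cohomology of $f^*T_{\mathcal X/B}(-1)$ compatibly with base change. Riemann--Roch gives $\operatorname{rk}E^0-\operatorname{rk}E^1=\delta$. The differential of the universal morphism maps $H^0(T_{\bP^1}(-1))\otimes\cO_M$ to the kernel of $E^0\to E^1$, and this map to $E^0$ is injective on every fiber. Its cokernel $E'$ is therefore a vector bundle of rank $\operatorname{rk}E^1+\delta-2$. The non-free locus in $M$ is the locus where $E'\to E^1$ is not surjective. Each component of such a degeneracy locus has codimension at most $\delta-1$.
\end{proof}

\begin{defi}
Let $X$ be smooth of dimension $n$. A non-free curve $f$ of positive anticanonical degree is \emph{persistent} if $\NF(X)$ has dimension $n+1$ at $f$.
\end{defi}

\begin{defi}
A \emph{type} is a tuple $(N;d_1,\ldots,d_c)$ of positive integers with $N-c\geq2$ and $\sum d_i\leq N$. A complete intersection of this type is \emph{generic} if the coefficients of its equations are algebraically independent over $\bQ$. The type is \emph{good} if the persistent curves are Zariski dense in a generic complete intersection.
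\end{defi}

Density of persistent curves is unaffected by extending the algebraically closed ground field. Hence the definition does not depend on which generic complete intersection we choose. A very general complete intersection is generic.

\begin{prop}\label{prop:deform}
Suppose that $X_0\subset\bP^N$ is defined by equations of a given type, and that the union of the persistent curves on $X_0^\circ$ has closure of dimension $n=N-c$. Then the type is good.
\end{prop}

\begin{proof}
Let $F$ be the equations of $X_0$. Choose equations $G$ of the same degrees whose coefficients are algebraically independent over the field generated by those of $F$. Let $\mathcal X\to\bA^1$ be the smooth family with fibers $\{F+\tau G=0\}^\circ$. Its geometric generic fiber is a generic complete intersection.

Let $\mathcal P\subset\NF(\mathcal X/\bA^1)$ be the set of curves which are persistent in their fiber. It is open, by semicontinuity of fiber dimension and Proposition \ref{prop:dimension}. Its components have dimension at least $n+2$ and its fibers have dimension $n+1$, so every component dominates $\bA^1$. The same is then true of the closure $W\subset\mathcal X$ of the image of $\mathcal P\times\bP^1$. Since $W_0$ has dimension $n$, so does the generic fiber of $W$.
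\end{proof}

\subsection{Adding variables}\label{sect:adding}

Let $S=\{F(y)=0\}\subset\bP^{c+2}$ be a smooth complete intersection surface with degrees $d_i\geq2$. Given tuples $Q_1,\ldots,Q_r$ of forms of degrees $d_i-2$, where $r\geq1$, we set
\begin{equation}\label{eq:X0}
X_0=\Bigl\{F(y)+\sum_{j=1}^rQ_j(y)s_j^2=0\Bigr\}\subset\bP^{c+2+r}.
\end{equation}
Then $S=\{s=0\}$ is contained in $X_0^\circ$. By Lemma \ref{lemm:jacobian}, a curve on $S$ is non-free in $X_0^\circ$ if and only if it is non-free in $S$.

Let $y\neq0$ be a point of the affine cone over $S$. We call $v\in\bC^r$ a \emph{limit direction} at $y$ if there are points $(y_k,\epsilon_kv_k)$ on the cones over persistent curves of $X_0^\circ$ such that $y_k\to y$, $v_k\to v$ and $0\neq\epsilon_k\to0$.

\begin{lemm}\label{lemm:directions}
Suppose that there are infinitely many curves $C\subset S$ such that, over a general point of $C$, the limit directions are Zariski dense in $\bC^r$. Then the type of $X_0$ is good.
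\end{lemm}

\begin{proof}
Let $X'$ be the component of $X_0^\circ$ containing $S$. By Proposition \ref{prop:deform} it suffices to show that the persistent curves are dense in $X'$. If not, some form $\Psi$ vanishes on all of them but not on $X'$. Let $m$ be its order of vanishing along $S$. Its leading term $\Psi_m(y;s)$ is a nonzero form of degree $m$ in $s$, whose coefficients are sections of a line bundle on $S$. Dividing $\Psi(y_k,\epsilon_kv_k)=0$ by $\epsilon_k^m$ shows that $\Psi_m(y;v)=0$ for every limit direction $v$. Hence the coefficients vanish on infinitely many curves, a contradiction.
\end{proof}

\subsection{Raising the degree}

\begin{prop}\label{prop:raise}
If $(N;d_1,\ldots,d_c)$ is good, then so are the types $(N+1;1,d_1,\ldots,d_c)$ and $(N+1;d_1+1,d_2,\ldots,d_c)$.
\end{prop}

\begin{proof}
For the first type, embed $\bP^N$ as a hyperplane and apply Proposition \ref{prop:deform}.

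For the second, put $n=N-c$. Choose forms $F_1,\ldots,F_c,G$ of degrees $d_1,\ldots,d_c,d_1$ with algebraically independent coefficients, and set
\[
Y_a=\{F_1+aG=F_2=\cdots=F_c=0\}.
\]
For $a\in\bZ$ this is generic, so we may choose countably many persistent curves on $Y_a$ with dense union, none contained in $\{G=0\}$. Choose a linear form $\ell$ which does not vanish at any of the countably many points where these curves meet $\{G=0\}$. Define
\[
X_0=\{\ell F_1+zG=F_2=\cdots=F_c=0\}\subset\bP^{N+1}.
\]
Each chosen curve $y\in R_e^{N+1}$ on $Y_a$ gives a curve $f=(y,a\ell(y))$ on $X_0$. The closure of the union of these curves contains infinitely many distinct $n$-folds. It is therefore enough to prove that they are persistent curves on $X_0^\circ$.

In the coordinate $z'=z-a\ell$, the differential of the first equation along $f$ is
\begin{equation}\label{eq:raise}
\ell\,d(F_1+aG)+G\,dz'.
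\end{equation}
Since $\ell(y)$ and $G(y)$ are coprime, $f$ lies in $X_0^\circ$. If $(\dot y,\dot z')\in R_{e-1}^{N+2}$ is annihilated by \eqref{eq:raise}, then $\ell(y)$ divides $\dot z'$, and so $\dot z'=0$. By Lemma \ref{lemm:jacobian} the bundles $f^*T_{X_0}(-1)$ and $y^*T_{Y_a}(-1)$ have the same $h^0$. They have the same Euler characteristic, so they have the same $h^1$.

Now let $(\tilde y,\tilde z)$ be a curve on $X_0$ close to $f$. The forms $\ell(\tilde y)$ and $G(\tilde y)$ are still coprime, so the first equation forces $\tilde z=\tilde a\,\ell(\tilde y)$ for a constant $\tilde a$. Hence near $f$ there is a map $\NF(X_0^\circ)\to\bA^1$, and by the previous paragraph its fiber over $a$ is $\NF(Y_a)$. It follows that $\NF(X_0^\circ)$ has dimension at most $n+2$ at $f$, as required.
\end{proof}

\section{Complete intersections of coindex three}

In this section $(d_1,\ldots,d_c)$ is one of $(4)$, $(2,3)$ and $(2,2,2)$. Let $S\subset\bP=\bP^{c+2}$ be a K3 surface of this multidegree, and let $C\subset S$ be a smooth rational curve of degree $e$. The sequence
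\begin{equation}\label{eq:normal}
0\to N_{C/S}\to N_{C/\bP}\to\mathcal G\to0,\qquad\mathcal G=\bigoplus\cO(d_ie),
\end{equation}
has a surjective connecting map
\[
\xi_C:H^0(\mathcal G)\to H^1(N_{C/S})\cong\bC .
\]
For $Q$ in $\mathcal Q=\bigoplus H^0(\bP,\cO(d_i-2))$ we define a symmetric bilinear form on $R_e$ by
\[
B_{C,Q}(s,s')=\xi_C(Qss').
\]

\subsection{Rational curves on K3 surfaces}

\begin{prop}\label{prop:K3}
There is a smooth $S$ containing infinitely many smooth rational curves $C$ with the following properties:
\begin{enumerate}
\item for some $Q^0\in\mathcal Q$, the form $B_{C,Q^0}$ has corank $1$;
\item for general $Q\in\mathcal Q$, the form $B_{C,Q}$ is nondegenerate.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf The surface}: Let $Z$ be a del Pezzo surface of degree $c+1$, and let $x_0,\ldots,x_{c+1}$ be a basis of $H^0(-K_Z)$. Choose a conic bundle $Z\to\bP^1$ admitting a $(-1)$-curve $E$ as a section. The system $|-2K_Z|$ embeds $Z$ as a surface without lines, and embeds $E$ as a conic. By Bertini's theorem, a general hyperplane containing a tangent line of this conic cuts out a smooth curve $\Delta=\{u=0\}$ tangent to $E$. Let $S\to Z$ be the double cover $w^2=u$.

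If $c=2$ or $3$, then $u=q(x)$ is a quadratic form, and $S$ is defined by the equations of $Z$ together with $w^2=q(x)$. If $c=1$, write $Z=\{v^2=g_4(x)\}$. The quadratic forms in $x$ already surject onto $H^0(\cO_E(2))$, so by generality we can scale $u$ to have the form $v-q(x)$. Then $S$ is the quartic $(w^2+q)^2=g_4$. In each case $S$ has equations $F(x,w^2)=0$ of the required degrees. The equations $F(x,u)=0$ cut out $Z$ transversally in the smooth variety $\bP'=\bP(1,\ldots,1,2)\setminus\{x=0\}$.

{\bf The curves}: The map $S\to\bP^1$ is a genus one fibration. The preimage of $E$ consists of two lines $C_0$ and $C_0'$, which are sections and which meet. Let $\theta$ be the translation by $C_0-C_0'$. By Lemma \ref{lemm:translation} the sections $C_m=\theta^m(C_0)$ are pairwise distinct. Each maps isomorphically onto a section of $Z\to\bP^1$, and none lies in the irrational curve $\{w=0\}$.

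{\bf Property (1)}: Let $C=C_m$ and $Q^0=\partial F/\partial u$. Let $W$ be the divisor of $w$ on $C$, and regard $C$ also as a curve in $Z$. The map $(x,w)\mapsto(x,w^2)$ embeds \eqref{eq:normal} in the sequence
\[
0\to N_{C/Z}\to N_{C/\bP'}\to\mathcal G\to0,
\]
and is the identity on $\mathcal G$. It sends $\partial_w$ to $2w\partial_u$, so the first two inclusions have the same cokernel $\mathcal T=\cO(2e)|_W$, generated by $\partial_u$. We obtain an exact sequence
\[
0\to N_{C/S}\to N_{C/\bP'}\to\mathcal G\oplus\mathcal T\to0 .
\]
For $g\in R_{2e}$ the section $g\partial_u$ maps to $(Q^0g,g|_W)$. Therefore $\xi_C(Q^0g)=-\partial(g|_W)$, where $\partial$ is the connecting map of $0\to N_{C/S}\to N_{C/Z}\to\mathcal T\to0$.

Here $N_{C/S}\cong\omega_C$ and $N_{C/Z}\cong\omega_C(W)$, and $\partial$ is the sum of the residues. Thus $B_{C,Q^0}$ is pulled back from a perfect pairing on $H^0(\cO(e)|_W)=R_e/\bC w$. Its kernel is spanned by $w$.

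{\bf Property (2)}: If $\xi_C(Qw^2)\neq0$, then $B_{C,Q^0+\epsilon Q}$ is nondegenerate for small $\epsilon\neq0$. We first find such a $Q$ for the line $C_0$, on which $W$ is a single point. Since $N_{C_0/\bP}$ is a sum of copies of $\cO(1)$, both maps
\[
H^0(\mathcal G(-2W))\to H^1(N_{C_0/S}(-2W))\to H^1(N_{C_0/S})
\]
are surjective. Every element of the first space is the restriction of some $Qw^2$, so there is a $Q$ with $\xi_{C_0}(Qw^2)\neq0$.

Let $\kappa\in H^1(T_S)\cong H^1(\Omega_S)$ be the Kodaira--Spencer class of $Qw^2\in H^0(N_{S/\bP})$. The holomorphic $2$-form identifies $T_S|_C\to N_{C/S}$ with $\Omega_S|_C\to\Omega_C$. Hence $\xi_C(Qw^2)$ vanishes exactly when $\kappa\cdot[C]$ does. The sequence $\kappa\cdot\theta_*^m[C_0]$ satisfies a linear recurrence, which can be run backwards because $\theta_*$ is invertible. It is nonzero for $m=0$, so it is nonzero for infinitely many $m$.
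\end{proof}

\subsection{The non-free locus near a K3 surface}

\begin{theo}\label{theo:coindex3}
The type $(c+2+r;d_1,\ldots,d_c)$ is good for every $r\geq1$.
\end{theo}

\begin{proof}
Take $S$ and countably many curves $C$ as in Proposition \ref{prop:K3}. For each of them the linear map $Q\mapsto B_{C,Q}$ has rank at least $2$. Choose $Q_1,\ldots,Q_r$ very general. Then for every $C$ the forms $B_j=B_{C,Q_j}$ are nondegenerate, and no two of them are proportional. Let $X_0$ be given by \eqref{eq:X0}, with equations $\Phi(y,s)=0$.

Fix one of the curves $C$ and a parametrization $y_0\in R_e^{c+3}$, and write $\xi=\xi_C$. We will verify the hypothesis of Lemma \ref{lemm:directions} for $C$.

{\bf Step 1}: If $b_0,\ldots,b_e$ is an orthonormal basis for $B_j$, put $K_j(\tau,t)=\sum_kb_k(\tau)b_k(t)$. This is a symmetric form of bidegree $(e,e)$, characterized by
\[
B_j(K_j(\tau,\cdot),v)=v(\tau)\qquad\text{for all }v\in R_e.
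\]
In particular $K_j$ does not vanish on any fiber of either projection of $\bP^1\times\bP^1$. It does not vanish identically on the diagonal either, because $\xi(Q_j\sum b_k^2)=e+1$.

{\bf Step 2}: We describe $\Mor(\bP^1,X_0)$ near $(y_0,0)$. The map $dF(y_0):R_e^{c+3}\to H^0(\mathcal G)$ has image $\ker\xi$. Its kernel is the tangent space to the $\mathrm{GL}_2$-orbit of $y_0$. Choose a complement $\Lambda$ to the kernel and an element $g_0$ with $\xi(g_0)=1$. By the implicit function theorem, for small $s\in R_e^r$ there are unique $y(s)\in y_0+\Lambda$ near $y_0$ and $h(s)\in\bC$ with $\Phi(y(s),s)=h(s)g_0$. Both are even holomorphic functions of $s$. Applying $\xi$ gives
\[
h(s)=\sum_jB_j(s_j,s_j)+O(|s|^4).
\]
Locally, $\Mor(\bP^1,X_0)$ is the product of $\{h=0\}$ with $\mathrm{PGL}_2$.

{\bf Step 3}: We describe the non-free locus by means of Lemma \ref{lemm:jacobian}. The kernel of $dF(y_0)$ on $R_{e-1}^{c+3}$ is spanned by the two partial derivatives of $y_0$. Choose a complement $\Lambda'$. When $h(s)=0$, the partial derivatives of $(y(s),s)$ lie in the kernel of $d\Phi$. Thus the corresponding curve is non-free exactly when $d\Phi$ fails to be surjective on $\Lambda'\oplus R_{e-1}^r$.

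At $s=0$ the annihilator of $d\Phi(\Lambda')$ is dual to $H^1(N_{C/S}(-1))$. It consists of the functionals $g\mapsto\xi(\rho g)$ with $\rho\in R_1$. Since $d\Phi$ is injective on $\Lambda'$, these extend to functionals $\xi_{\rho,s}$, linear in $\rho$ and holomorphic in $s$, which form the annihilator for all small $s$. Let $\rho_\tau$ be a linear form vanishing at $\tau\in\bP^1$. Let $\Gamma$ be the set of pairs $(\tau,s)$ with $s$ small and
\[
\xi_{\rho_\tau,s}\bigl(Q_j(y(s))\,s_jv\bigr)=0\qquad\text{for all $j$ and all }v\in R_{e-1}.
\]
The non-free curves are then given by the projection of $\Gamma\cap\{h=0\}$.

The linear parts in $s$ of these $re$ equations are $B_j(s_j,\rho_\tau v)$. They are independent, and they vanish exactly when each $s_j$ is a multiple of $K_j(\tau,\cdot)$. Hence $\Gamma$ is a manifold of dimension $r+1$ along $\bP^1\times\{0\}$. It has local coordinates $(\tau,\lambda_1,\ldots,\lambda_r)$ in which
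\begin{equation}\label{eq:local}
s_j=\lambda_jK_j(\tau,\cdot)+O(|\lambda|^2),\qquad h=\sum_j\lambda_j^2K_j(\tau,\tau)+O(|\lambda|^3).
\end{equation}
By Step 1, $\Gamma\cap\{h=0\}$ has dimension $r$. So $\NF(X_0^\circ)$ has dimension at most $r+3=\dim X_0^\circ+1$ near $(y_0,0)$, and all the nearby non-free curves are persistent.

{\bf Step 4}: Suppose that $\sum\lambda_j^2K_j(\tau,\tau)=0$. The holomorphic function $\epsilon^{-2}h(\tau',\epsilon\lambda')$ vanishes at $(\tau',\lambda',\epsilon)=(\tau,\lambda,0)$, but does not vanish identically on $\{\epsilon=0\}$. That point is therefore a limit of zeros with $\epsilon\neq0$. By \eqref{eq:local}, the vector $(\lambda_jK_j(\tau,t))_j$ is a limit direction at $y_0(t)$.

If $r=1$, take $\tau$ to be a zero of $K_1(\tau,\tau)$. For general $t$ we get every direction. If $r\geq2$, then for general $\tau$ and $t$ we get the quadric
\[
\sum_j\frac{K_j(\tau,\tau)}{K_j(\tau,t)^2}\,v_j^2=0 .
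\]
Suppose that the ratio of its first two coefficients were independent of $\tau$. Then $(K_2/K_1)^2$ would be a function of $\tau$ times a function of $t$, so its divisor would be a sum of fibers. By Step 1 this makes $K_2/K_1$ constant, whereas $B_1$ and $B_2$ are not proportional. Thus for general $t$ the quadric moves with $\tau$, and the limit directions are dense.
\end{proof}

\section{Cubic hypersurfaces}

A cubic hypersurface has no K3 linear sections. We will instead obtain non-free curves on a cubic surface as the duals of plane curves which are almost everywhere tangent to six lines.

\subsection{Curves tangent to six lines}

Consider lines $\ell_1,\ldots,\ell_6$ in a plane $\Pi$ such that the points $\ell_1\cap\ell_2$, $\ell_3\cap\ell_4$ and $\ell_5\cap\ell_6$ lie on a line $\ell_0$. We take the configuration to be very general: $\ell_1,\ldots,\ell_5$ are very general, and $\ell_6$ is a very general line through $\ell_0\cap\ell_5$. The fifteen points $\ell_i\cap\ell_j$ with $1\leq i<j\leq6$ are called the nodes.

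\begin{prop}\label{prop:sixlines}
There are morphisms $\gamma:\bP^1\to\Pi$, with infinitely many different images, such that:
\begin{enumerate}
\item $\gamma$ misses the nodes, and $\gamma^*\ell_0$ is reduced;
\item $\gamma^*(\ell_1+\cdots+\ell_6)=2D+t_1+t_2$, where $D+t_1+t_2$ is a reduced divisor;
\item $\gamma$ is an immersion outside $D$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1}: Let $\lambda_i$ be an equation of $\ell_i$. Extracting the square roots $y_i$ of the first four, five or six of the $\lambda_i$ gives finite covers
\[
T\longrightarrow Z\longrightarrow\Sigma\longrightarrow\Pi,
\]
where $\Sigma\subset\bP^3$ is a smooth quadric, $Z\subset\bP^4$ is a quartic del Pezzo surface, and $T\subset\bP^5$ is a K3 surface. Let $\iota$ be the involution of $T$ over $Z$. Put $M_i=\{y_i=0\}\subset T$ for $1\leq i\leq 6$, and let $M_0$ be the pullback of $\ell_0$.

Let $\Gamma_0$ be the conic tangent to $\ell_1,\ldots,\ell_5$. It lifts to a line $E\subset Z$, whose image in $\Sigma$ is a section of one ruling $\Sigma\to\bP^1$. A general fiber of this ruling maps isomorphically onto a general conic $\Gamma$ tangent to $\ell_1,\ldots,\ell_4$, and $E$ marks a point $z\in\Gamma\cap\Gamma_0$. The corresponding fiber of $T$ is the $(\bZ/2)^2$-cover of $\Gamma$ obtained from the square roots of $\lambda_5$ and $\lambda_6$. It has genus one. The involution $\iota$ has fixed points on it, and so acts by $-1$ on differences of points.

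The preimage $C\subset T$ of $E$ is a smooth rational curve. It is a double cover of $\bP^1$, branched at the two points $t_1,t_2$ for which $z\in\ell_6$. The fibers of $T$ over these points are smooth. To see this, choose $\ell_1,\ldots,\ell_4$ and $\Gamma_0$ first, then $z\in\Gamma_0$, and then the tangent $\ell_5$, all generally. Then $\ell_6$ joins $z$ to a general point of $\ell_0$, so $\ell_5\cup\ell_6$ meets $\Gamma$ in four distinct points.

It follows that $T'=T\times_{\bP^1}C$ is a smooth relatively minimal elliptic surface over $C$. Its tautological section $P$ meets $\iota P$ over $t_1$ and $t_2$. Let $\theta$ be the translation by $P-\iota P$. By Lemma \ref{lemm:translation} the sections
\[
P_k=\theta^k(P)=P+k(P-\iota P),\qquad k\geq0,
\]
are pairwise distinct. Let $c_k:C\to T$ be the induced maps. Call $k$ \emph{transverse} if $c_k^*M_i$ is a reduced divisor for $0\leq i\leq6$ and $c_k$ misses the preimages of the nodes. Since the configuration is general, $k=0$ is transverse. We will show that infinitely many $k$ are.

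{\bf Step 2}: We claim that there is a finite set $B\subset C$ outside of which all the divisors $c_k^*M_i$ are reduced.

We begin with a parameter count. Fix the conic $\Gamma$. The data $(\ell_1,\ldots,\ell_6,z)$ then depend on $4+2+1=7$ parameters. For any $i\in\{1,2,3,4\}$, general such data are determined up to finitely many choices by
\begin{equation}\label{eq:data}
(\ell_5,\ell_6,z,\ell_0,\ell_i).
\end{equation}
Indeed, the involution of $\Pi$ which fixes $\ell_0$ pointwise and preserves $\Gamma$ exchanges $\ell_1$ with $\ell_2$ and $\ell_3$ with $\ell_4$. It preserves the three degenerate members of the dual pencil of conics tangent to these four lines, and hence preserves every member. So $\Gamma_0$ is tangent to $\ell_i$, to $\ell_5$ and to their mirror images. As it also passes through $z$, there are finitely many choices for $\Gamma_0$. The lines $\ell_1,\ldots,\ell_4$ are the common tangents of $\Gamma$ and $\Gamma_0$.

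The tuples \eqref{eq:data} with $z\in\Gamma$, with $\ell_0$ passing through $\ell_5\cap\ell_6$ and with $\ell_i$ tangent to $\Gamma$ also depend on $7$ parameters. The map to these tuples is therefore generically \'etale. Thus we can move $z$ while fixing $\ell_5$ and $\ell_6$, and we can move any one of $\ell_0,\ldots,\ell_4$ while fixing $\ell_5$, $\ell_6$ and $z$.

Now let the configuration vary, together with the finitely many choices made in Step 1, and let $\mathcal C$ be the total space of the curves $C$. Let $U_i$ be the space of pairs $(t,m)$, where $t\in\mathcal C$ and $m$ is a point of $M_i$ in the fiber over $t$. Remove a proper closed subset of $\mathcal C$ so that the fibers are smooth, the maps $U_i\to\mathcal C$ are finite \'etale, and the motions above exist to first order at every point. We may also assume that $z$ and the points of $\ell_i\cap\Gamma$ for $i\leq4$ avoid $\ell_5\cup\ell_6$. The set we have removed does not depend on $k$.

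The subscheme $D_{i,k}=\{P_k(t)=m\}$ of $U_i$ is a smooth divisor:
\begin{itemize}
\item If $i\leq4$, move $\ell_i$ while fixing $\ell_5$, $\ell_6$ and $z$. The genus one curve and its points $P$, $\iota P$ and $P_k$ stay constant, while $m$ moves.
\item If $i=5$ or $6$, move $z$ while fixing $\ell_5$ and $\ell_6$. The genus one curve and $m$ stay constant, while $P_k$ moves with $2k+1$ times the velocity of $P$.
\end{itemize}
By generic smoothness, the fibers of all the $D_{i,k}$ over a very general configuration are finite and reduced. This proves the claim.

{\bf Step 3}: Enlarge $B$ so that the fibers over $B$ contain all the preimages of the nodes. Fix $b\in B$. We show that the conditions for transversality hold at $b$ for all large multiples $k$ of some positive integer. We use the same names for the pullbacks of the $M_i$ to $T'$.

Suppose first that $P(b)$ has infinite orbit under $\theta$. For large $k$, the point $P_k(b)$ avoids the preimages of the nodes and the horizontal components of the $M_i$. For sufficiently divisible $k$ it lies on the same fiber component as $P(b)$. That component has multiplicity at most $1$ in each $M_i$, because $k=0$ is transverse. So the conditions hold.

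Suppose next that $P(b)$ is periodic, and restrict to those $k$ for which $P_k(b)=P(b)$. This point does not lie over a node. Each $M_i$ through it is smooth there and transverse to $P$. The tangent direction of $P$ is either periodic, in which case we restrict to multiples of its period, or has infinite orbit, in which case $P_k$ is tangent to some $M_i$ at $P(b)$ for only finitely many $k$.

Since $B$ is finite, infinitely many $k$ are transverse.

{\bf Step 4}: The covering involution of $C$ exchanges $P$ with $\iota P$, and so exchanges $P_k$ with $\iota P_k$. Hence $c_k$ descends to a section of $Z\to\bP^1$. Let $\gamma$ be its composition with $Z\to\Pi$. As $T'\to\Pi$ is finite, the transverse values of $k$ give infinitely many images.

For these values (1) is clear. The pullback of $\gamma^*\ell_i$ to $C$ is $2c_k^*M_i$ for $i\geq1$, and $c_k$ maps the two ramification points of $C$ to fixed points of $\iota$. This gives (2). Finally, a section is an immersion and $Z\to\Pi$ is \'etale away from $\ell_1,\ldots,\ell_5$. This gives (3).
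\end{proof}

\subsection{Cubic surfaces}

Let $p_i\in\Pi^\vee$ be the point corresponding to $\ell_i$. No three of $p_1,\ldots,p_6$ are collinear, and they do not lie on a conic, so their blow-up is a smooth cubic surface $S$. The lines $p_1p_2$, $p_3p_4$ and $p_5p_6$ give three lines $L_1,L_2,L_3\subset S$ through the Eckardt point $p_0$.

\begin{prop}\label{prop:cubicsurface}
There are rational curves $f:\bP^1\to S\setminus\{p_0\}$, with infinitely many different images, such that:
\begin{enumerate}
\item $f^*T_S\cong\cO(e+1)\oplus\cO(-1)$, where $e$ is the degree of $f$;
\item whenever $f(t)\in L_j$, the projection $\alpha:f^*T_S\to\cO(-1)$ is nonzero on the tangent direction of $L_j$.
\end{enumerate}
All of these curves are persistent.
\end{prop}

\begin{proof}
Let $\gamma$ be as in Proposition \ref{prop:sixlines}, of degree $d$, so that $\deg D=3d-1$. The image of $\gamma$ is not a line, since $3d-1>2d-2$. Let $\sigma:\bP^1\to\Pi^\vee$ send $t$ to the tangent line of $\gamma$ at $t$, and let $f$ be the lift of $\sigma$ to $S$. It misses $p_0$ because $\gamma^*\ell_0$ is reduced.

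Let $\kappa$ be the number of points at which $d\gamma$ vanishes. These points lie in $D$. At each of them $\gamma$ has multiplicity exactly $2$, so $d\gamma$ has a simple zero and the tangent line is none of the $\ell_i$. Hence $\deg\sigma=2d-2-\kappa$. At each of the other $3d-1-\kappa$ points of $D$, the curve $\gamma$ is simply tangent to some $\ell_i$, so $\sigma$ is an immersion and passes through $p_i$. There are no other points at which $\sigma$ passes through $p_1,\ldots,p_6$.

By biduality, $\gamma(t)$ is the tangent line of $\sigma$ at $t$. These lines define a subbundle
\[
A=\gamma^*\cO(-1)\otimes\sigma^*\cO(-1)\subset\sigma^*\Omega_{\Pi^\vee}
\]
of degree $-(3d-2-\kappa)$. Near a passage through $p_i$, choose coordinates $(a,b)$ centered at $p_i$ in which $\sigma(t)=(t,t\beta(t))$. Then $A$ is generated by $db-(\beta+t\beta')\,da$. In the chart $b=ac$ of the blow-up this covector becomes $t(dc-\beta'da)$, which has a simple zero. The saturation of $A$ in $f^*\Omega_S$ therefore has degree
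\[
-(3d-2-\kappa)+(3d-1-\kappa)=1 .
\]
Dually we obtain a surjection $\alpha:f^*T_S\to\cO(-1)$. Its kernel is $\cO(e+1)$, and the extension splits. This proves (1).

Since $\gamma$ misses the nodes, the tangent line of $\sigma$ is never one of the lines $p_ip_j$. Consequently $f$ meets $L_j$ only away from the exceptional curves, and (2) holds there.

By (1), $f$ is not a multiple cover. If $\NF(S)$ had dimension greater than $3$ at $f$, then non-free curves would sweep out $S$, which is impossible.
\end{proof}

\subsection{Higher dimensions}

\begin{theo}\label{theo:cubic}
The type $(3+r;3)$ is good for every $r\geq0$.
\end{theo}

\begin{proof}
For $r=0$ this follows from Propositions \ref{prop:cubicsurface} and \ref{prop:deform}. Suppose that $r\geq1$. Since $p_0$ is an Eckardt point, there are coordinates $(x_0,x_1,x_2,w)$ in which $p_0=(0:0:0:1)$ and $S$ has equation
\[
F=\ell(x)w^2+G(x).
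\]
The plane $\{\ell=0\}$ cuts out $L_1\cup L_2\cup L_3$. We take $X_0=\{F+w\sum s_j^2=0\}$. Let $f$ be one of the curves of Proposition \ref{prop:cubicsurface}, not contained in $\{\ell w=0\}$. The cokernel in Lemma \ref{lemm:jacobian} is one-dimensional, and so is given by a functional $\xi$ on $R_{3e-1}$. We claim that
\begin{equation}\label{eq:hankel}
\{s\in R_e\mid\xi(wsv)=0\text{ for all }v\in R_{e-1}\}=\bC\ell .
\end{equation}

The kernel of $dF:\cO^4\to\cO(2e)$ surjects onto $f^*T_S(-e)$, and then by $\alpha$ onto $\cO(-e-1)$. Let $\mathcal K$ be the kernel of this composition, and set
\[
\mathcal V=\{(a,s)\in(\cO^4/\mathcal K)\oplus\cO(e)\mid dF(a)=ws\}.
\]
This is an extension $0\to\cO(-e-1)\to\mathcal V\to\cO(e)\to0$. Under Serre duality, its connecting map sends $s$ to the functional $v\mapsto\xi(wsv)$. So the left side of \eqref{eq:hankel} is $H^0(\mathcal V)$.

The pair $(\partial_w,2\ell)$ is a section of $\mathcal V$. Where $\ell$ vanishes, $f$ lies on some $L_j$ and is different from $p_0$. There $\partial_w$ spans the tangent direction of $L_j$, so it does not lie in $\mathcal K$. Thus the section vanishes nowhere, and $\mathcal V$ is an extension of $\cO(-1)$ by $\cO$. This proves \eqref{eq:hankel}.

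Choose $t$ with $\ell(f(t))\neq0$. Represent the curves on $X_0$ near $f$ by tuples $(x,w,s)$, normalized by fixing one nonzero coefficient of $f$, and consider the germ at $f$ of the map
\[
\phi:\NF(X_0^\circ)\to\bC^r,\qquad(x,w,s)\mapsto(s_1(t),\ldots,s_r(t)).
\]
A non-free curve near $f$ has a cokernel functional $\xi'$ near $\xi$, and $\xi'(ws_jv)=0$ for all $j$ and all $v\in R_{e-1}$. By \eqref{eq:hankel} the map $s\mapsto(\xi(ws\,\cdot),s(t))$ is injective on $R_e$, and this remains true for nearby $\xi'$ and $w$. Hence $\phi^{-1}(0)$ consists of curves with $s=0$. It is the germ of $\NF(S)$, which has dimension $3$.

By Proposition \ref{prop:dimension}, $\NF(X_0^\circ)$ therefore has pure dimension $r+3$ near $f$. Its points there are persistent, and $\phi$ is open at $f$. So every $v\in\bC^r$ is a limit direction over $f(t)$, and Lemma \ref{lemm:directions} applies.
\end{proof}

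\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $\sum(d_i-1)\geq3$, and put $r=N+1-\sum d_i\geq1$. Choose $a_i$ with $1\leq a_i\leq d_i$ and $\sum(a_i-1)=3$. The entries $a_i>1$ form one of the multidegrees $(4)$, $(2,3)$ and $(2,2,2)$. We apply Theorem \ref{theo:coindex3} with this value of $r$, and then apply Proposition \ref{prop:raise} repeatedly. Each application preserves $r$, so the type of $X$ is good. The multidegree $(3)$ is covered by Theorem \ref{theo:cubic}.

Only $(2)$ and $(2,2)$ remain. A quadric is homogeneous, so all of its rational curves are free. Let $X$ be any smooth intersection of two quadrics of dimension $\geq2$. By \cite[Proposition 3.1]{BEHLV}, there is a proper closed subset $X'\subset X$ such that the sections of $\mathrm{Sym}^2T_X$ have no common zero on $T_x^*X\setminus\{0\}$ for $x\notin X'$. If $f$ is non-free, then $f^*\Omega_X$ has a line subbundle of positive degree, and every section of $\mathrm{Sym}^2T_X$ vanishes on it. Hence the image of $f$ lies in $X'$.
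\end{proof}

\section{Fano threefolds}

\subsection{Split K3 surfaces}

We say that a smooth subvariety $Y\subset X$ is \emph{split} if $T_Y$ is a direct summand of $T_X|_Y$. A non-free curve on $Y$ is then non-free on $X$. By averaging, every component of the fixed locus of an automorphism of finite order is split. In this section we use \cite[Theorem A]{CGL22}: every complex projective K3 surface contains infinitely many rational curves.

\begin{prop}\label{prop:split}
If a smooth Fano threefold $X$ contains a split K3 surface $S$, then the non-free rational curves are Zariski dense in $X$.
\end{prop}

\begin{proof}
Suppose that the closure $W$ of their union is a proper subset. Let $C\subset S$ be a rational curve. Its normalization is non-free on $X$, so by Proposition \ref{prop:dimension} it lies in a component of $\NF(X)$ of dimension at least $4$. Only a three-dimensional family of these maps has image $C$. The component therefore sweeps out a uniruled surface containing $C$. This surface is a component of $W$, and it is not $S$. Thus every rational curve on $S$ lies in the intersection of $S$ with one of finitely many other surfaces. This contradicts \cite{CGL22}.
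\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:explicit}]
In case (1), the covering involution fixes a K3 surface.

In case (2), let $X$ be the hypersurface and choose a vector $w$ with $G(w)\neq0$. Restricting the last $r$ coordinates to the line $\bC w$ gives the smooth threefold
\[
X_w=\{F(x)+G(w)t^4=0\}.
\]
The involution $t\mapsto-t$ fixes a K3 surface, so the non-free curves are dense in $X_w$. The hyperplane $\ker dG(w)$ is complementary to $\bC w$, and the derivatives of $F+G$ in its directions vanish along $X_w$. Hence $T_X|_{X_w}=T_{X_w}\oplus\cO(1)^{r-1}$. The threefolds $X_w$ are thus split, and their union is dense in $X$.
\end{proof}

\subsection{Obstructed curves on conic bundles}

\begin{proof}[Proof of Theorem \ref{theo:obstructed}]
The first projection $\pi:X\to\bP^2$ is a conic bundle whose discriminant $\Delta$ is a smooth sextic. The double cover $\rho:S\to\bP^2$ branched along $\Delta$ is a K3 surface. Let $\nu:\bP^1\to S$ be a rational curve and put $g=\rho\circ\nu$. The image of $g$ is not contained in $\Delta$. Let $x\in X$ be any point lying over $g(\bP^1)\setminus\Delta$. We construct an obstructed curve through $x$. By \cite{CGL22} such points $x$ are dense.

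Suppose that $g(t)\in\Delta$. There are local analytic coordinates $(\delta,z)$ at $g(t)$ such that $S$ is given by $w^2=\delta$, and such that $X$ is given by $uv=\delta$ near the node of the fiber. Lift $g$ near $t$ by setting $u=v=w\circ\nu$. Along this lift the image of $d\pi$ is generated by $\partial_z$ and $w\partial_\delta$, so it equals the image of $d\rho$ along $\nu$. The same holds for any lift which agrees with this one to sufficiently high order.

By Tsen's theorem, the generic fiber of the pullback of $\pi$ along $g$ is a projective line, so it satisfies weak approximation. Hence there is a lift $f:\bP^1\to X$ of $g$ which passes through $x$ and has the prescribed jets along $g^{-1}(\Delta)$. The image of $d\pi:f^*T_X\to g^*T_{\bP^2}$ is then $d\rho(\nu^*T_S)\cong\nu^*T_S$. It follows that $H^1(f^*T_X)$ surjects onto $H^1(\nu^*T_S)\neq0$.

Given a dense open subset of $X$, we may choose $x$ in it and outside $V$. By \cite[Theorem 1.1]{LT19}, every component of $\Mor(\bP^1,X)$ through $f$ has dimension $\chi(f^*T_X)$. The tangent space $H^0(f^*T_X)$ has larger dimension, so $f$ is a singular point.
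\end{proof}

\begin{rema}\label{rema:AK}
Suppose that this threefold is defined over $\overline{\bQ}$. The components of the singular fibers of $\pi$ have anticanonical degree $1$, so they are non-free. The proof therefore shows that if every $\overline{\bQ}$-point of $S$ lies on a rational curve, then every $\overline{\bQ}$-point of $X$ lies on a non-free rational curve. This would answer the question of \cite[Remark 12]{AK03} with a Fano example. We do not know whether any K3 surface over $\overline{\bQ}$ has the required property.
\end{rema}

\end{document}
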